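# Scaling limits of the vertex-reinforced jump process on resistance spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lupu, Sabot and Tarrès proved that the vertex-reinforced jump process (VRJP) on $2^{-n}\mathbb Z$ has a scaling limit, jointly with its occupation profile. We prove this for every sequence of measured networks that converges in the effective resistance metric and whose Gaussian free fields converge uniformly, with a non-explosion condition in the unbounded case. The limit depends only on the limiting space. For compact limits, the free field condition is necessary and sufficient for uniform convergence of the mixing field. Examples include metric graphs, the Sierpiński gasket and the critical Erdős–Rényi graph.

## 1. Results

### Previous work

Lupu, Sabot and Tarrès [9] proved that the VRJP on $2^{-n}\mathbb Z$ and its occupation profile converge to a *linearly reinforced motion* on $\mathbb R$. They also treated the edge-reinforced random walk (ERRW). Andriopoulos [1] and Andriopoulos and Archer [2] obtained scaling limits of the ERRW on critical Galton–Watson trees. Rapenne and Sabot [13] obtained the limit of the VRJP's random Green function on the circle. Huang, Wang and Zeng [7] constructed a measure-valued limit of the mixing field on the hierarchical lattice.

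These results use exact structure: independence along a tree, explicit formulas on the circle, or exact renormalization. For walks without reinforcement there is a general theory. Croydon [3] showed that convergence of resistance metrics and measures implies convergence of the walks. Noda [11] added local times under an entropy condition. We prove a general theorem of this kind for the VRJP, with no restriction on cycles or degrees.

### The model

A *network* $W$ is a family of symmetric weights $W_{xy}\ge0$, $x\ne y$, on a finite set $V$, whose positive weights form a connected graph. It has a root $o$, an energy $\mathcal E(f)=\sum_{\{x,y\}}W_{xy}(f_x-f_y)^2$, an effective resistance metric $R$, and a Green function
$$g(x,y)=\tfrac12\big(R(o,x)+R(o,y)-R(x,y)\big).$$
The *free field* $\varphi$ is the centred Gaussian field with covariance $g$. For $h>0$ put $W^h_{xy}=W_{xy}h_xh_y$, and write $\mathcal E^h,R^h,g^h$ for the corresponding objects. The supremum norm is $\|\cdot\|$.

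Given masses $\mu_x>0$, the VRJP $X$ starts at $o$ and jumps from $x$ to $y$ at rate $W_{xy}L_t(y)/\mu_x$, where
$$L_t(y)=1+\mu_y^{-1}\int_0^t\mathbf 1\{X_s=y\}\,ds .$$
A general initial profile $L_0$ reduces to this case on replacing $(W,\mu,L)$ by $(W^{L_0},L_0\mu,L/L_0)$.

The *mixing field* $u$ has $u_o=0$ and, with $\psi=e^u$, density
$$(2\pi)^{-(|V|-1)/2}\exp\Big(-\sum_xu_x-\sum_{\{x,y\}}W_{xy}(\cosh(u_x-u_y)-1)\Big)\,\mathcal D(W^\psi)^{1/2}.\tag{1}$$
Here $\mathcal D(c)=\sum_T\prod_{e\in T}c_e$, the sum being over spanning trees. Let $\nu_W$ be the law of $\psi$.

Given $\psi$, let $Z$ be the Markov chain from $o$ with rates $W^\psi_{xy}/(\psi_x^2\mu_x)$. Let $\ell_q$ be its occupation density at time $q$ with respect to $\psi^2\mu$. By Sabot and Tarrès [14, Theorem 2], the VRJP can be realized as
$$X_{t(q)}=Z_q,\qquad L_{t(q)}=(1+2\psi^2\ell_q)^{1/2},\qquad t(q)=\int\big((1+2\psi^2\ell_q)^{1/2}-1\big)\,d\mu.\tag{2}$$
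They take $\mu\equiv1$; other masses only change the clock at each vertex.

### Assumptions

Let $W_n$ be networks on subsets $V_n$ of a compact metric space $(M,d)$, and suppose $V_n$ converges to a compact set $F$ in the Hausdorff sense. For functions on these sets, $f_n\to f$ means that $f_n(x_n)\to f(x)$ whenever $x_n\to x$. This is uniform convergence, and it forces $f$ to be continuous. We use the same convention for functions of several variables, including time.

Convergence in law of functions refers to their graphs, viewed as random closed sets. Equivalently, there is a coupling with almost sure convergence. Paths carry the Skorokhod $J_1$ topology.

Put $\omega_\varepsilon(f)=\max_{d(x,y)\le\varepsilon}|f_x-f_y|$. Random functions $f_n$ are *C-tight* if $\|f_n\|$ is tight and $\lim_{\varepsilon\to0}\limsup_n\mathbb P(\omega_\varepsilon(f_n)>\eta)=0$ for all $\eta>0$. By Arzelà–Ascoli and Prokhorov, this is relative compactness in law with continuous limits.

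We use three conditions.

* **(R)** $V_n\to F$, $o_n\to o$, and $R_n\to R$, where $R$ is a metric on $F$.
* **(M)** $\mu_n\to\mu$ weakly, where $\mu$ is finite and has support $F$.
* **(G)** $\lim_{\varepsilon\to0}\limsup_n\mathbb E\,\omega_\varepsilon(\varphi_n)=0$.

Conditions (R) and (M) cover Gromov–Hausdorff–Prokhorov convergence in the resistance metric. Under (R), condition (G) is equivalent to convergence in law of $\varphi_n$, because the mean and median of a Gaussian seminorm are comparable.

### New results

**Theorem 1.** *Under (R), the following are equivalent:*

1. *condition (G);*
2. *the mixing fields $u_n$ are C-tight;*
3. *$u_n$ converges in law to a continuous field $u$ on $F$.*

*The law of $u$ then depends only on $(F,R,o)$.*

Lemma 6 below associates a resistance metric $R^\psi$ on $F$ with each continuous $\psi>0$. Given $\psi=e^u$, let $Z$ be the Hunt process associated with $(F,R^\psi,\psi^2\mu)$, started at $o$ [3, 8].

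**Theorem 2.** *Assume (R), (M) and (G).*

*(a) The process $Z$ has jointly continuous local times, and (2) defines a process $(X,L)$ for all $t\ge0$. Moreover, $(u_n,X^n,L^n)\to(u,X,L)$ in law.*

*(b) Let $Y^n$ be the ERRW with initial weights $W_n$, in which each crossing adds $1$ to the weight of the edge. Put $m_n=\sum_{x,y}W_{n,xy}$, and suppose that $\mu_n(x)=m_n^{-1}\sum_yW_{n,xy}$. If the smallest positive weight divided by $\log|V_n|$ tends to infinity, then $(Y^n_{\lfloor m_nq\rfloor})_{q\ge0}\to Z$ in law.*

We call $X$ the *linearly reinforced motion on $(F,R,\mu)$*. The reinforcement survives in the limit: by Lemma 8, $(1-1/\psi_x)^2/R^\psi(o,x)$ has the $\chi^2_1$ law for every $x\neq o$.

For unbounded spaces, assume that the closed $d$-balls $B_r$ about $o$ are compact. The sets $V_n$ are still finite. Read $V_n\to F$ in the Kuratowski sense and $\mu_n\to\mu$ vaguely, with $\mu$ locally finite.

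**Theorem 3.** *Let $F$ be unbounded. Assume (R) and (M) in this sense, (G) for the restriction of $\varphi_n$ to each $B_r$, and*
$$\lim_{r\to\infty}\liminf_nR_n(o_n,V_n\setminus B_r)=\infty.\tag{3}$$
*Then $(X^n,L^n)$ converges in law. Its limit is the limit of the linearly reinforced motions on $F\cap B_r$, as $r\to\infty$ outside a countable set.*

The proofs start from an inequality that holds on every network.

**Theorem 4.** *There is a universal constant $C$ such that*
$$\mathbb E\Big[1-\frac{\min\psi}{\max\psi}\Big]\le C\,\mathbb E\max\varphi .$$

### Examples

By Dudley's bound, (G) holds if the $R_n$-covering numbers satisfy $\log N_n(\varepsilon)\le C\varepsilon^{-a}$ for some $a<1$, uniformly in $n$.

* **The line.** Take $V_n=2^{-n}\mathbb Z\cap[-n,n]$, nearest-neighbour weights $2^{n-1}L_0(x)L_0(y)$, and $\mu_n=2^{-n}L_0$. Then $R(x,y)=2|\int_x^yL_0^{-2}|$, and (3) is the non-explosion condition of [9]. So Theorem 3 contains the convergence in their main theorem.
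* **Metric graphs.** Theorem 2(a) applies to fine subdivisions of any compact metric graph, with conductances equal to inverse lengths.
* **The Sierpiński gasket.** Give the edges of the level-$n$ graph weight $(5/3)^n$. The resistance metrics are compatible and have polynomial covering numbers [8]. Hence the standard VRJP, with $\mu\equiv1$, converges on the time scale $3^n$. The ERRW converges on the time scale $5^n$.
* **The critical Erdős–Rényi graph.** Give the largest component weights $n^{1/3}$ and masses $n^{-2/3}$. Noda [11] proves convergence in law of these measured resistance spaces, and an entropy estimate that implies the bound above with a tight constant $C$. Theorem 2(a) applies after a Skorokhod coupling along subsequences.

Condition (G) does not follow from (R): consider a star with $\lceil e^{n^2}\rceil$ edges of weight $n$. We do not claim that (G) is necessary for convergence of the path alone, and we do not extend the Bass–Burdzy description in [9] beyond the line.

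## 2. Preliminaries

### Traces and changes of weight

For $A\subset V$, the trace $\operatorname{Tr}_AW$ is the network on $A$ whose energy is the energy of the harmonic extension. Its resistance metric is the restriction of $R$.

The network $W/A$ is obtained by fusing $A$ to one vertex. Let $\varphi^A$ be its free field, rooted at that vertex. If $o\in A$, then $\varphi$ is the sum of $\varphi^A$ and the independent harmonic extension of $\varphi|_A$. If also every vertex is within $\varepsilon$ of $A$, Jensen's inequality gives
$$\mathbb E\max\varphi^A\le\mathbb E\,\omega_\varepsilon(\varphi^A)\le\mathbb E\,\omega_\varepsilon(\varphi).\tag{4}$$
Likewise, $\mathcal E'\ge c\,\mathcal E$ implies $g'\le g/c$ as quadratic forms. So (G) is preserved when the energies change by bounded factors. We also use
$$|f_x-f_y|^2\le R(x,y)\mathcal E(f),\qquad \mathcal E(fh)^{1/2}\le\|f\|\mathcal E(h)^{1/2}+\|h\|\mathcal E(f)^{1/2}.\tag{5}$$

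Let $H$ be a symmetric matrix with off-diagonal entries $-W_{xy}$. Expanding gives
$$\langle hf,H(hf)\rangle=\mathcal E^h(f)+\sum_xh_x(Hh)_xf_x^2.\tag{6}$$
Suppose $h>0$ and $Hh=0$ on $U=V\setminus A$. Then $Hf=0$ on $U$ if and only if $f/h$ is $W^h$-harmonic on $U$.

Let $S=H_{AA}-W_{AU}H_{UU}^{-1}W_{UA}$ be the Schur complement, and let $\widehat W_A$ be minus its off-diagonal part. Minimizing (6) over $f|_U$ and comparing off-diagonal entries gives
$$\operatorname{Tr}_A(W^h)=(\widehat W_A)^h.\tag{7}$$
If $H$ is the Laplacian of $W$, then $\widehat W_A=\operatorname{Tr}_AW$.

### Finite approximations

Assume (R). Fix increasing finite sets $A_k\subset F$ that contain $o$ and have dense union. Choose copies $A_{k,n}\subset V_n$ that contain $o_n$ and converge point by point to $A_k$. For large $n$ we identify $A_{k,n}$ with $A_k$.

The weights of $\operatorname{Tr}_{A_{k,n}}W_n$ are bounded by $1/R_n(x,y)$. Any subsequential limit has resistance metric $R$, which determines it. So these traces converge to a network $W_{(k)}$ on $A_k$. In particular $R$ is a resistance metric in the sense of [8].

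By a *diagonal subsequence* we mean a sequence $n_k$, chosen inside any given subsequence, along which $A_{k,n_k}\to F$ and the relevant fixed-$k$ limits hold up to an error $1/k$.

Call $h\in C(F)$ *tame* if there are $h_n\to h$ with $\sup_n\mathcal E_n(h_n)<\infty$.

**Lemma 5.** *(a) Tame functions are dense in $C(F)$.*

*(b) Let $W_n'$ satisfy $C^{-1}\mathcal E_n\le\mathcal E_n'\le C\mathcal E_n$. If $A_n\subset V_n$, $A_n\to F$ and $f_n\to f$, then the $W_n'$-harmonic extension of $f_n|_{A_n}$ converges to $f$.*

*Proof.* By (5), tame functions form an algebra containing the constants. The function $R_n(\cdot,y_n)-R_n(\cdot,x_n)$ has energy $4R_n(x_n,y_n)$, so this algebra separates points. Stone–Weierstrass gives (a).

If the $f_n$ have bounded energy, then $f_n$ minus its harmonic extension has bounded energy and vanishes on $A_n$. It tends to zero by (5). The general case of (b) follows from (a) and the maximum principle. ∎

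**Lemma 6.** *If $\psi_n\to\psi>0$, then $R_n^{\psi_n}$ converges to a resistance metric $R^\psi$ that depends only on $(F,R,\psi)$.*

*Proof.* The metrics $R_n^{\psi_n}$ are uniformly comparable to $R_n$. They are therefore bounded and equicontinuous, and their subsequential limits are metrics.

Take a diagonal subsequence of a convergent subsequence. Let $h_k$ be the $W_{n_k}$-harmonic extension of $\psi_{n_k}$ from $A_{k,n_k}$. By Lemma 5, $h_k/\psi_{n_k}\to1$, so replacing $\psi_{n_k}$ by $h_k$ changes resistances by a factor $1+o(1)$. By (7) for the Laplacian, the trace of $W_{n_k}^{h_k}$ is $(\operatorname{Tr}_{A_{k,n_k}}W_{n_k})^{\psi_{n_k}}$.

Thus, on $\bigcup_kA_k$, every subsequential limit equals the limit of the resistance metrics of $W_{(k)}^\psi$. This proves convergence. The networks $W_n^{\psi_n}$ then satisfy (R), so the limit is a resistance metric. ∎

### The random Schrödinger operator

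From now on $H$ has off-diagonal entries $-W_{xy}$ and a random diagonal with density
$$(2\pi)^{-|V|/2}\,\mathbf 1\{H>0\}\,e^{-\langle1,H1\rangle/2}(\det H)^{-1/2}.$$
Sabot, Tarrès and Zeng [15] proved that this is a probability density, and that the solution of $H\psi=0$ off $o$, $\psi_o=1$, has law $\nu_W$.

Note that $H\psi\ge0$, since $(H\psi)_o=\langle\psi,H\psi\rangle$. Also $H_{UU}^{-1}$ has nonnegative entries, because $H_{UU}$ is positive definite with nonpositive off-diagonal entries. In particular, taking a Schur complement can only increase the remaining weights.

The next restriction property is known; see [16, 4].

**Lemma 7.** *Let $A\ne\emptyset$, and let $\zeta$ solve $H\zeta=0$ on $U=V\setminus A$, with $\zeta=1$ on $A$. The law of $H_{UU}$ depends only on $W/A$, and*
$$\zeta\sim\nu_{W/A},\qquad \widehat W_A=\operatorname{Tr}_A(W^\zeta).$$
*Given $H_{UU}$, the Schur complement $S$ has the law of the random operator of $\widehat W_A$. In particular, if $o\in A$, then $\psi|_A$ has conditional law $\nu_{\widehat W_A}$, and $\psi/\zeta$ is $W^\zeta$-harmonic off $A$.*

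*Proof.* We have $H>0$ if and only if $H_{UU}>0$ and $S>0$. Also $\det H=\det H_{UU}\det S$ and
$$\langle1,H1\rangle=\langle1,S1\rangle+\langle1-\zeta,H_{UU}(1-\zeta)\rangle.$$
So the density factorizes as stated. The same computation on $W/A$ gives the same law for $H_{UU}$. The rest follows from (6) and (7). ∎

Put
$$K_\rho(\theta)=(2\pi\rho)^{-1/2}e^{-(\cosh\theta-1)/\rho}.$$
This is the centred Gaussian density of variance $\rho$, evaluated at $z=2\sinh(\theta/2)$.

**Lemma 8.** *Let $A=\{x,y\}$, let $w$ be the single weight of $\widehat W_A$, and put $\xi=w/S_{xx}$. Given $w$,*
$$\mathbb E\xi=1,\qquad\operatorname{Var}\xi=1/w,\qquad\mathbb E\xi^{-1}=1+1/w,\qquad w(1-\xi)^2/\xi\sim\chi_1^2 .$$
*Moreover $\psi_x/\psi_y\ge\xi$, so $\mathbb E[\psi_y/\psi_x]\le1+1/W_{xy}$. If $y=o$, then $\psi_x=\xi$ and $R^\psi(o,x)=1/(w\psi_x)$.*

*Proof.* By Lemma 7, $\log\xi$ is the mixing field of a two-point network rooted at $y$. By (1) it has density $e^{-\theta/2}K_{1/w}(\theta)$. Thus $\xi$ is inverse Gaussian, with the stated moments. The symmetrized density is $\cosh(\theta/2)K_{1/w}(\theta)$, and the substitution $z=2\sinh(\theta/2)$ gives the $\chi^2_1$ law.

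Next,
$$S(\psi|_A)=(H\psi)_A+W_{AU}H_{UU}^{-1}(H\psi)_U\ge0,$$
so $S_{xx}\psi_x\ge w\psi_y$. Also $w\ge W_{xy}$. If $y=o$, then $S_{xx}\psi_x=w$, and (7) gives the resistance. ∎

## 3. The universal bound and tightness

The use of resistances in $W^\psi$ to control $\psi$ goes back to [5]. The difficulty is that these resistances themselves depend on $\psi$. Working with $\min\psi/\psi$ removes this circularity.

**Proof of Theorem 4.** Put $Y_x=(\min\psi)/\psi_x$. Fix $x\ne y$ and use the notation of Lemma 8. By (6) and $H\psi\ge0$,
$$S_{xx}=\min_{f_x=1,\,f_y=0}\langle f,Hf\rangle\ \ge\ \frac1{\psi_x^2R^\psi(x,y)}\ \ge\ \frac{Y_x^2}{R(x,y)} .$$
Therefore
$$Y_x-Y_y=Y_x\Big(1-\frac{\psi_x}{\psi_y}\Big)\le\sqrt{R(x,y)S_{xx}}\;|1-\xi|=\sqrt{R(x,y)}\,\sqrt{w(1-\xi)^2/\xi}.$$
The last factor is distributed as the absolute value of a standard Gaussian. Exchanging $x$ and $y$, we obtain
$$\mathbb P(|Y_x-Y_y|>t)\le2e^{-t^2/(2R(x,y))}.$$

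Talagrand's comparison theorem [17, Theorem 2.4.12] states that any process with this tail bound, where $R(x,y)=\mathbb E(\varphi_x-\varphi_y)^2$ for a centred Gaussian process $\varphi$, satisfies $\mathbb E\max_{x,y}|Y_x-Y_y|\le C\,\mathbb E\max\varphi$. Here $\max_{x,y}|Y_x-Y_y|=1-\min\psi/\max\psi$. ∎

**Lemma 9.** *(a) Consider networks with bounded resistance diameter. Suppose that for every $\eta>0$ there are sets $A_n\ni o_n$ of bounded cardinality with $\limsup_n\mathbb E\max\varphi_n^{A_n}\le\eta$. Then $\|u_n\|$ is tight.*

*(b) Under (R) and (G), $u_n$ is C-tight.*

*Proof.* (a) Apply Lemma 7 with $A=A_n$. By Theorem 4 on $W_n/A_n$, we have $1/2\le\zeta\le2$ with probability at least $1-C\eta$, for large $n$.

On this event, $\widehat W_{A_n}$ has a bounded number of vertices and bounded resistance diameter. Each cut has total weight at least the reciprocal of that diameter. So, for some $c>0$ independent of $n$, the edges of weight at least $c$ form a connected graph. Applying the bound on $\mathbb E[\psi_y/\psi_x]$ in Lemma 8 to $\widehat W_{A_n}$, along these edges, shows that $u_n|_{A_n}$ is tight on this event. The maximum principle for $\psi_n/\zeta$ extends the bound to $V_n$.

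(b) By (4), part (a) applies with the sets $A_{k,n}$. By Theorem 4, $\|\log\zeta\|\to0$ in probability as first $n\to\infty$ and then $k\to\infty$.

Fix $k$ and put $h=\psi_n/\zeta$. On $\{1/2\le\zeta\le2\}$, the energy $\mathcal E_n(h)$ is at most $16$ times the energy of $\psi_n|_{A_{k,n}}$ in $\operatorname{Tr}_{A_{k,n}}W_n$. The latter energy is tight. Also $h\ge e^{-\|u_n\|}$. The claim now follows from (5) and $\omega_\varepsilon(u_n)\le2\|\log\zeta\|+\omega_\varepsilon(\log h)$. ∎

## 4. The derivative in an edge weight

Define
$$\alpha(\rho,\theta)=\cosh(\theta/2)\int_0^\infty\big(\cosh^2(\theta/2)+\rho s/2\big)^{-3/2}e^{-s}\,ds .$$
This function is positive and continuous on $[0,\infty)\times\mathbb R$, and even in $\theta$. For $i,j\in V$ put
$$a_{ij}=\psi_i^2\psi_j^2\,\alpha\big(\psi_i\psi_jR^\psi(i,j),\,u_i-u_j\big),\qquad v_{ij}(x)=\psi_x\big(g^\psi(x,i)-g^\psi(x,j)\big).$$

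The next formula is an explicit infinitesimal form of Poudevigne's monotonicity theorem [12]. The reduction to the endpoints of the edge follows his argument.

**Proposition 10.** *Let $\Phi$ be smooth and compactly supported on $\{\psi\in(0,\infty)^V:\psi_o=1\}$. If $W_{ij}>0$, then*
$$\frac{\partial}{\partial W_{ij}}\nu_W(\Phi)=-\frac12\,\nu_W\big(a_{ij}\,\Phi''[v_{ij},v_{ij}]\big).$$

*Proof.* We first check that
$$\partial_\rho K_\rho=\tfrac12\big(\partial_\theta^2-\tfrac14\big)(\alpha K_\rho).\tag{8}$$
Put $z=2\sinh(\theta/2)$ and $c=\cosh(\theta/2)$, and view $K_\rho$ as a function of $z$. For any smooth $f$,
$$(\partial_\theta^2-\tfrac14)(cf)=\partial_z(c^3\partial_zf).$$
The substitution $y^2=z^2+2\rho s$ gives
$$\alpha K_\rho/c=-\int_z^\infty(1+y^2/4)^{-3/2}\,\partial_yK_\rho\,dy .$$
So the right side of (8) is $\frac12\partial_z^2K_\rho$, and (8) is the heat equation.

**The conditional law.** Suppose $o\notin\{i,j\}$. Apply Lemma 7 with $A=\{o,i,j\}$, and condition on $H_{UU}$, whose law does not depend on $W_{ij}$. Let $p,q,w$ be the weights of $\widehat W_A$ on $oi,oj,ij$. Varying $W_{ij}$ only translates $w$. Put
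$$b=p\psi_i+q\psi_j,\qquad\theta=u_i-u_j,\qquad\frac1\rho=w+\frac{pq}b,\qquad m(\theta)=\frac{pe^{\theta/2}+qe^{-\theta/2}}{p+q}.$$

In (1) for $\widehat W_A$, the tree sum is $\psi_i\psi_jb/\rho$, and the sum of hyperbolic cosine terms is
$$\frac{(b-p-q)^2}{2b}+\frac{\cosh\theta-1}{\rho}.$$
Also $(\psi_i\psi_j)^{-1/2}=(p+q)m/b$, and the map $(u_i,u_j)\mapsto(\log b,\theta)$ preserves Lebesgue measure. So $(\log b,\theta)$ has density
$$\frac{p+q}{\sqrt{2\pi b}}\,e^{-(b-p-q)^2/(2b)}\cdot m(\theta)K_\rho(\theta).$$
Since $\int mK_\rho\,d\theta=1$, the law of $b$ does not depend on $w$. We condition on $b$ too, so that $\psi$ is a function of $\theta$.

If $j=o$, take $A=\{o,i\}$ instead. The conditional density of $\theta=u_i$ is again $mK_\rho$, now with $m=e^{-\theta/2}$ and $\rho=1/w$.

**Differentiation.** In both cases $m$, $m\psi_i$ and $m\psi_j$ solve $f''=f/4$. So does every coordinate of $m\psi$, because $\psi$ is linear in $\psi|_A$. Hence $2m'\partial_\theta\psi+m\,\partial_\theta^2\psi=0$, and
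$$(\partial_\theta^2-\tfrac14)\big(m\,\Phi(\psi)\big)=m\,\Phi''[\partial_\theta\psi,\partial_\theta\psi].$$
Using $\partial_w\rho=-\rho^2$, (8), and two integrations by parts, we get
$$\partial_w\int\Phi\,mK_\rho\,d\theta=-\frac12\int\rho^2\alpha\,\Phi''[\partial_\theta\psi,\partial_\theta\psi]\,mK_\rho\,d\theta.\tag{9}$$

**Identification of the terms.** By (7), $\operatorname{Tr}_A(W^\psi)=(\widehat W_A)^\psi$. The series and parallel laws give $\rho=\psi_i\psi_jR^\psi(i,j)$.

The function $f=\partial_\theta\psi/\psi$ is $W^\psi$-harmonic off $A$, with $f_o=0$ and $f_i-f_j=1$. If $o\notin\{i,j\}$, it is also harmonic at $o$, because $p\psi_if_i+q\psi_jf_j=\partial_\theta b=0$. Thus $f$ is the unit voltage between $i$ and $j$, and $\partial_\theta\psi=v_{ij}/R^\psi(i,j)$.

The right side of (9) is therefore the conditional expectation of $-\frac12a_{ij}\Phi''[v_{ij},v_{ij}]$. This integrand is continuous and bounded, locally uniformly in $W_{ij}$. Integrate over an interval of values of $W_{ij}$ and apply Fubini's theorem. ∎

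## 5. Convergence of the mixing field

We now show that the mixing law is stable under small changes of the energy. Individual weights need not be close, and the two networks may have different edges.

**Proposition 11.** *Let $W_n$ satisfy (R) and (G). Let $W_n'$ be networks on $V_n$ with $|\mathcal E_n'-\mathcal E_n|\le\delta_n\mathcal E_n$, where $\delta_n\to0$. Let $\Psi=\Psi_0(\psi_{x_1},\dots,\psi_{x_p})$, where $\Psi_0$ is a fixed smooth function, bounded with bounded derivatives, and the points $x_l$ may depend on $n$. Then*
$$\nu_{W_n}(\Psi)-\nu_{W_n'}(\Psi)\to0.$$

*Proof.* We may assume $0\le\Psi\le1$, and we often drop the index $n$. Fix $\varepsilon>0$. Constants $C$ may depend on $\varepsilon$, but not on $n$ or on the parameters $\eta,t$ introduced below.

**Step 1: a cutoff.** By Lemma 9 and finiteness of each $V_n$, there are $b>0$ and a bounded positive function $\sigma$, with $\sigma(0+)=0$, that have the following properties for every $n$. Writing $\sigma_{xy}=\sigma(d(x,y))$, we have $R_n(x,y)\le\sigma_{xy}^2$. Moreover, with $\nu_{W_n}$-probability at least $1-\varepsilon$, all the affine functions
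$$5-\psi_x/b,\qquad(\psi_x-\psi_y)/\sigma_{xy}\quad(x\ne y)$$
are at most $1$. Denote these functions by $\Lambda$, and put
$$N=\beta^{-1}\log\sum_\Lambda e^{\beta\Lambda},\qquad\beta=1+2\log|V_n|.$$
Then $N$ is convex and $\max\Lambda\le N\le\max\Lambda+1$. Its differential $N'$ is a convex combination of the linear parts of the $\Lambda$.

Fix a smooth nonincreasing function $\vartheta$, equal to $1$ on $(-\infty,2]$ and to $0$ on $[3,\infty)$. Put $\Phi=\Psi\,\vartheta(N)$. Then $\Phi\le\Psi$ and $\nu_W(\Phi)\ge\nu_W(\Psi)-\varepsilon$. On the support of $\Phi$,
$$C^{-1}\le\psi\le C,\qquad|\psi_x-\psi_y|\le3\sigma_{xy}.\tag{10}$$

The term $\Psi\vartheta'(N)N''$ in the Hessian of $\Phi$ is nonpositive. Hence
$$\Phi''[v,v]\le C\sum_{l=0}^p\lambda_l(v)^2,\qquad\text{where }\lambda_0=N',\quad\lambda_l(v)=v(x_l)\ \ (l\ge1).\tag{11}$$
Write $\psi_xf_x-\psi_yf_y=\psi_x(f_x-f_y)+f_y(\psi_x-\psi_y)$. Then (5) and (10) give
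$$|\lambda_l(\psi f)|\le C\,\mathcal E(f)^{1/2}\qquad\text{whenever }f_o=0.\tag{12}$$

**Step 2: an interpolation with a sign.** Fix $\eta\in(0,1]$ and put
$$W_t=(1-t)W+t(1+\eta)W',\qquad\dot W=\eta W'+(W'-W).$$
Compute $a_{ij}$, $v_{ij}$ and $g^\psi$ in the network $W_t$, and put
$$\mathcal B(f)=\sum_{\{i,j\}}\dot W_{ij}\,a_{ij}\,(f_i-f_j)^2 .$$
We claim that, for all large $n$, all $t\in[0,1]$ and all $\psi$ satisfying (10),
$$0\le\mathcal B(f)\le C\eta\,\mathcal E(f)\qquad\text{for every }f.\tag{13}$$

The resistance metric of $W_t^\psi$ is at most $CR_n$. So the functions $(i,j)\mapsto a_{ij}$ are uniformly equicontinuous and lie in $[C^{-1},C]$. The contribution of $\eta W'$ to $\mathcal B(f)$ thus lies between $C^{-1}\eta\,\mathcal E(f)$ and $C\eta\,\mathcal E(f)$. It remains to show that the contribution of $W'-W$ is $o(1)\mathcal E(f)$, uniformly.

We may assume $f_o=0$. By Arzelà–Ascoli it suffices to treat a subsequence along which the functions $a$ converge. By Lemma 5 and polarization, the limit can be uniformly approximated by finite sums of terms $\pm h(i)h(j)$ with $h$ tame. An approximation error $\kappa$ contributes at most $\kappa(\mathcal E(f)+\mathcal E'(f))$.

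For a single term, take $h_n\to h$ with bounded energy. Let $\Delta=\mathcal E'-\mathcal E$, viewed as a bilinear form. Edge by edge,
$$\sum_{\{i,j\}}(W'-W)_{ij}h_n(i)h_n(j)(f_i-f_j)^2=\Delta(h_nf,h_nf)-\Delta(h_nf^2,h_n).$$
We have $|\Delta(f_1,f_2)|\le\delta_n\mathcal E(f_1)^{1/2}\mathcal E(f_2)^{1/2}$. By (5), the right side above is therefore at most $C_h\delta_n\mathcal E(f)$ in absolute value. This proves (13).

**Step 3: a one-sided bound.** For a linear functional $\lambda$, put $f_\lambda(i)=\lambda(\psi\,g^\psi(\cdot,i))$. Then $\lambda(v_{ij})=f_\lambda(i)-f_\lambda(j)$, so
$$\sum_{\{i,j\}}\dot W_{ij}a_{ij}\lambda(v_{ij})^2=\mathcal B(f_\lambda)\ge0.$$
The difference of the two sides of (11) is a nonnegative quadratic form, hence a sum of squares of linear functionals. Therefore
$$\sum_{\{i,j\}}\dot W_{ij}a_{ij}\Phi''[v_{ij},v_{ij}]\le C\sum_l\mathcal B(f_{\lambda_l})\le C\eta\sum_l\mathcal E(f_{\lambda_l}).$$

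The $W_t^\psi$-energy of $f_\lambda$ is $\lambda(\psi f_\lambda)$. By (12), $\mathcal E(f_{\lambda_l})\le C\mathcal E(f_{\lambda_l})^{1/2}$, so these energies are bounded. Proposition 10 now gives $\frac d{dt}\nu_{W_t}(\Phi)\ge-C\eta$ for $0<t<1$. Thus
$$\nu_{(1+\eta)W'}(\Psi)\ge\nu_W(\Psi)-\varepsilon-C\eta .$$

Applying this also to $1-\Psi$ yields
$$\limsup_n\big|\nu_{(1+\eta)W_n'}(\Psi)-\nu_{W_n}(\Psi)\big|\le\varepsilon+C\eta.$$
The sequence $W_n'$ also satisfies (R) and (G), so the same bound holds with $W_n$ replaced by $W'_n$. Combine the two bounds, let $\eta\to0$, and then let $\varepsilon\to0$. ∎

**Proof that 1 implies 3 in Theorem 1.** By Lemma 9, $u_n$ is C-tight. Let $u$ be a subsequential limit, and take a diagonal subsequence $n_k$. Let $\Psi$ be as above, depending on finitely many points of $\bigcup_kA_k$.

Apply Lemma 7 to $W_{n_k}$ with $A=A_{k,n_k}$. It gives
$$\nu_{W_{n_k}}(\Psi)=\mathbb E\,\nu_{\widehat W_A}(\Psi),\qquad\widehat W_A=\operatorname{Tr}_A(W_{n_k}^\zeta).$$
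By (4), (G) and Theorem 4, $\|\log\zeta\|\to0$ in probability. So there are $\delta_k\to0$ such that, with probability tending to one, the energy of $\widehat W_A$ is within a factor $1\pm\delta_k$ of the energy of $W_{(k)}$.

The sequence $W_{(k)}$ satisfies (R). It also satisfies (G), since its free fields obey $\mathbb E\,\omega_\varepsilon(\varphi_{(k)})\le\liminf_n\mathbb E\,\omega_{2\varepsilon}(\varphi_n)$. Proposition 11 holds for every admissible sequence of perturbations, and hence uniformly over them. We conclude that
$$\mathbb E\,\Psi(e^u)=\lim_k\nu_{W_{(k)}}(\Psi).$$
This determines the law of the continuous field $u$ from $(F,R,o)$. ∎

## 6. Necessity of the free field condition

**Lemma 12.** *On a network of resistance diameter $D$, for $0<\varepsilon\le1$,*
$$\mathbb P(\|u\|\le\varepsilon)\,\big(\mathbb E\max\varphi-2\varepsilon\big)\le C(\varepsilon+D/\varepsilon),$$
*where $C$ is universal.*

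*Proof.* Put $c=W^\psi$ and $\gamma_y=g^\psi(y,y)$. Fix $x\ne o$, and regard $G=g^\psi(x,\cdot)$ as a vector field in the variable $u$. Recall that $\mathcal E^\psi(G,f)=f_x-f_o$. We compute three derivatives.

First, $W_{ij}\sinh(u_i-u_j)=\frac12c_{ij}(\psi_j^{-2}-\psi_i^{-2})$. Hence
$$\partial_G\sum_{\{i,j\}}W_{ij}\cosh(u_i-u_j)=\tfrac12(1-\psi_x^{-2}).$$

Second, Kirchhoff's formula gives $\partial\log\mathcal D/\partial c_{ij}=R^\psi(i,j)$. For $i\neq o$, the identity $\gamma_i-\gamma_j=2(\gamma_i-g^\psi(i,j))-R^\psi(i,j)$ gives $\sum_jc_{ij}(\gamma_i-\gamma_j)=2-\sum_jc_{ij}R^\psi(i,j)$. Therefore
$$\partial_G\Big(\sum_iu_i-\tfrac12\log\mathcal D(c)\Big)=\tfrac12\mathcal E^\psi(G,\gamma)=\tfrac12\gamma_x.$$

Third, $\partial g^\psi(x,y)/\partial c_{ij}=-(G_i-G_j)(g^\psi(y,i)-g^\psi(y,j))$. Summing gives
$$\operatorname{div}G=-\mathcal E^\psi(G,\gamma)=-\gamma_x.$$

Integration by parts in (1) now yields, for compactly supported Lipschitz $f$,
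$$\mathbb E\,\partial_Gf(u)=\mathbb E\big[f(u)\big(\tfrac12(1-\psi_x^{-2})+\tfrac32\gamma_x\big)\big].\tag{14}$$

Let $P(u)=\mathbb E_\varphi\max_y(u_y+\varphi_y)$. This function is smooth and convex, and its partial derivatives are nonnegative with sum at most one. Let $\vartheta=\min(1,(2-\|u\|/\varepsilon)_+)$. Apply (14) to $f=\vartheta\,\partial_xP$ and sum over $x\neq o$. On the support of $\vartheta$, the entries of $g^\psi$ lie in $[0,e^4D]$. Thus
$$\mathbb E\big[\vartheta\operatorname{tr}(g^\psi P'')\big]\le C(\varepsilon+D/\varepsilon).$$

On that support, $g^\psi\ge e^{-4}g$ as quadratic forms. If $y^*$ maximizes $u+\varphi$, Gaussian integration by parts gives
$$\operatorname{tr}(gP'')=\mathbb E_\varphi\,\varphi_{y^*}\ge\mathbb E\max\varphi-2\|u\|.$$
The traces are nonnegative, and $\vartheta=1$ when $\|u\|\le\varepsilon$. The lemma follows. ∎

**End of the proof of Theorem 1.** Statement 3 implies statement 2. Suppose that 2 holds and (G) fails. Along a subsequence, $u_n$ converges in law and $\mathbb E\,\omega_{\varepsilon_n}(\varphi_n)\ge c>0$ for some $\varepsilon_n\to0$.

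For fixed $k$, the harmonic extension of $\varphi_n|_{A_{k,n}}$ has expected energy $|A_k|-1$. By (5), its expected modulus $\omega_{\varepsilon_n}$ tends to zero. Hence, along a diagonal subsequence and with $A=A_{k,n_k}$, we have $\mathbb E\max\varphi^A\ge c/3$.

On the other hand, $\zeta/\psi$ is the $W^\psi$-harmonic extension of $1/\psi$ from $A$. Lemma 5(b) and a Skorokhod coupling give $\|\log\zeta\|\to0$ in probability. The diameter of $W_{n_k}/A$ tends to zero. Lemma 12 on this network therefore gives $\mathbb E\max\varphi^A\to0$, a contradiction. ∎

## 7. Convergence of the processes

We use two published results.

* **Croydon's theorem** [3, Theorems 1.2 and 7.1, applied to the inclusions into $M$]. Under (R) and (M), the chains with rates $W_{n,xy}/\mu_n(x)$ started at $o_n$ converge in law to the Hunt process of $(F,R,\mu)$ started at $o$.
* **The generalized Ray–Knight theorem** [6]. Given $\psi$, let $\tau_s$ be the time at which $\ell_q(o)$ reaches $s$. If $\tilde\varphi$ is an independent free field of $W^\psi$, then
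$$\ell_{\tau_s}+\tfrac12\tilde\varphi^2\ \overset{\text{law}}=\ \tfrac12\big(\tilde\varphi+\sqrt{2s}\big)^2.\tag{15}$$

In particular, given $\psi$,
$$\mathbb E\,\ell_{\tau_s}(x)=s,\qquad\operatorname{Var}\ell_{\tau_s}(x)=2sR^\psi(o,x).\tag{16}$$

**Proof of Theorem 2(a).** By Theorem 1 and a Skorokhod coupling, it suffices to work with deterministic $\psi_n\to\psi>0$. The networks $W_n^{\psi_n}$ satisfy (R) by Lemma 6, and they satisfy (G). The measures $\pi_n=\psi_n^2\mu_n$ converge to $\psi^2\mu$. Croydon's theorem gives $Z^n\to Z$.

For the local times we follow the martingale method of Marcus and Rosen [10]. By (15),
$$\mathbb E\,\omega_\varepsilon(\ell^n_{\tau_s})\le2\,\mathbb E\big[\omega_\varepsilon(\tilde\varphi_n)(\|\tilde\varphi_n\|+\sqrt{2s})\big].$$
By (G) and the equivalence of moments of Gaussian seminorms, this tends to zero as $n\to\infty$ and then $\varepsilon\to0$.

For each $x$, the process
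$$M_q(x)=\ell^n_q(x)-\ell^n_q(o_n)+g_n^{\psi_n}(Z^n_q,x)$$
is a martingale. Stopped at $\tau_s$, it is uniformly integrable, with terminal value $\ell^n_{\tau_s}(x)-s$. The Green function is $1$-Lipschitz in the resistance metric. So Doob's inequality for the submartingale $\omega_\varepsilon(M_q)$ shows that $\sup_{q\le\tau_s}\omega_\varepsilon(\ell^n_q)\to0$ in probability, in the same iterated limit.

By (16), $\tau_s=\int\ell^n_{\tau_s}d\pi_n$ has mean $s\pi_n(V_n)$ and variance $O(s)$, uniformly in $n$. Taking $s$ large, we get the same conclusion with $\tau_s$ replaced by any fixed time.

For fixed $\varepsilon$, consider the local averages
$$\frac{\int_0^q(\varepsilon-d(x,Z^n_r))_+\,dr}{\int(\varepsilon-d(x,y))_+\,\pi_n(dy)} .$$
They are within $\omega_\varepsilon(\ell^n_q)$ of $\ell_q^n(x)$. By (M) the denominators are bounded below, so the averages are uniformly bounded and Lipschitz in $(q,x)$ on bounded time intervals. Hence $\ell^n$ is C-tight on such intervals.

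In every joint subsequential limit, $\ell$ is a continuous occupation density of $Z$. Such a density is unique because $\mu$ has full support. Thus $(Z^n,\ell^n)\to(Z,\ell)$.

The clocks $t_n$ in (2) now converge locally uniformly to $t$. Since
$$t_n'(q)=\big(1+2\psi_n(Z_q^n)^2\ell_q^n(Z_q^n)\big)^{-1/2},$$
the limit $t$ is strictly increasing. By (16), Chebyshev's inequality and Markov's inequality, the following holds with probability $1-O(1/s)$: we have $\tau_s\le Cs$, and $\ell^n_{\tau_s}\ge s/2$ on at least half the mass of $\mu_n$. On this event $t_n(Cs)\ge c\sqrt s$ for large $s$. Hence $t(\infty)=\infty$ almost surely.

The inverse clocks therefore converge locally uniformly to a homeomorphism of $[0,\infty)$. Formula (2) gives the result. ∎

**Proof of Theorem 2(b).** By [14, Theorem 1], $Y^n$ is the jump chain of a VRJP with independent weights $W'_{n,e}\sim\operatorname{Gamma}(W_{n,e},1)$. A Chernoff bound and a union bound give $\max_e|W'_{n,e}/W_{n,e}-1|\to0$ in probability.

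By Theorem 1, along subsequences we may condition on $W_n'$ and couple the mixing fields so that $\psi_n\to\psi$. Then $Y^n$ is the random walk with conductances $c_n=(W'_n)^{\psi_n}$, whose resistance metrics converge to $R^\psi$.

The endpoints of an edge $e$ are at $R_n$-distance at most $1/W_{n,e}$, which tends to zero uniformly. Hence
$$m_n^{-1}\sum_yc_{n,xy}=(1+o(1))\,\psi_n(x)^2\mu_n(x)$$
uniformly in $x$. By Croydon's theorem, the chain with these masses converges to $Z$. It jumps at the constant rate $m_n\to\infty$, so the law of large numbers for the Poisson process completes the proof. ∎

## 8. Unbounded spaces

**Proof of Theorem 3.** Fix $T>0$, and write $o$ for $o_n$ when working on $V_n$. Let $e_r$ be the exit time of $X^n$ from $B_r$. Let $t_s$ be the time at which $L^n(o)$ reaches $\sqrt{1+2s}$.

**Step 1: wired networks.** Let $\bar W_n$ be obtained by fusing $V_n\setminus B_r$ to a vertex $\partial$ of mass one, keeping the root $o$. The VRJPs on $W_n$ and $\bar W_n$ can be coupled to agree before $e_r$.

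For fixed $r$, the diameters of $\bar W_n$ are bounded, since $F$ has a point outside $B_r$. Let $A_n$ consist of $o$, $\partial$ and an $\varepsilon$-net of $V_n\cap B_r$ of bounded size. As in (4), the free field of $\bar W_n/A_n$ has expected maximum at most $\mathbb E\,\omega_\varepsilon(\varphi_n|_{B_r})$.

So the free fields of $\bar W_n$ have bounded expected norm, and $\|\bar u_n\|$ is tight by Lemma 9(a). By (2) and (15), $\|L^n_{t_s\wedge e_r}\|$ is tight for fixed $r$ and $s$.

**Step 2: $\lim_{s\to\infty}\limsup_n\mathbb P(t_s\le T)=0$.** Fix $r$ such that $R_n(o,V_n\setminus B_r)\ge1$ for large $n$. For $x\in V_n\cap B_r$, $x\ne o$, let $w_x$ be the weight of $\widehat W_{\{o,x\}}$ in the original network.

It is at least the $ox$ weight obtained by eliminating only the other vertices of $B_r$. By Lemma 7 and (7), this latter weight has the law of $c_{ox}/\bar\psi_x$, where $c=\operatorname{Tr}_{\{o,x,\partial\}}(\bar W_n^{\bar\psi})$. The effective conductance between $o$ and $x$ is at most $c_{ox}+c_{o\partial}$, and that between $o$ and $\partial$ is at least $c_{o\partial}$. Hence
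$$c_{ox}\ge e^{-2\|\bar u_n\|}/R_n(o,x)-e^{2\|\bar u_n\|}.$$

Given $\eta\in(0,1)$, Step 1 therefore provides $\varepsilon>0$ such that $\mathbb P(w_x<1/\eta)\le\eta$ for all such $x\in B_\varepsilon$ and all large $n$. By Lemma 8, with probability at least $1-5\eta$ we have $\psi_x\ge1/2$ and $R^\psi(o,x)\le2$. By (16) and (2),
$$\mathbb P\big(L^n_{t_s}(x)<\sqrt{1+s/4}\big)\le5\eta+16/s .$$

Since $t_s=\int(L^n_{t_s}-1)\,d\mu_n$, Markov's inequality gives
$$t_s\ge\tfrac12\mu_n(B_\varepsilon)\big(\sqrt{1+s/4}-1\big)$$
with probability at least $1-10\eta-32/s$. As $\liminf_n\mu_n(B_\varepsilon)>0$, the claim follows.

**Step 3: non-explosion.** In $\bar W_n$, let $w$ be the weight in Lemma 8 for the pair $\{o,\partial\}$. Given $\bar\psi$, the local time $\ell(o)$ accumulated before hitting $\partial$ is exponential with rate $w\bar\psi_\partial$. Therefore
$$\mathbb P(e_r\le t_s)\le s\,\mathbb E[w\bar\psi_\partial]=s\,\mathbb Ew\le\frac{s}{R_n(o,V_n\setminus B_r)}.$$

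The last inequality is due to Poudevigne [12], and it has a short proof. Eliminating one vertex $v$ adds $\zeta_vW_{iv}W_{vj}/\sum_yW_{vy}$ to the weight of $ij$, where $\mathbb E\zeta_v=1$. So the mean of the new network is the trace. Effective conductance is concave in the weights, and iterating Lemma 7 gives the bound.

Together with (3) and Steps 1 and 2, this shows that
$$\lim_{r\to\infty}\limsup_n\mathbb P(e_r\le T)=0,\qquad\text{and that }\|L^n_T\|\text{ is tight.}\tag{17}$$

**Step 4: comparison with traces.** For all but countably many $r$, the networks $\operatorname{Tr}_{V_n\cap B_r}W_n$, with the restricted masses, satisfy (R), (M) and (G) with limit $F\cap B_r$. It suffices to exclude the radii of spheres charged by $\mu$ and the local minimum values of $d(o,\cdot)$ on $F$. By Theorem 2, their VRJPs $(X^{n,r},L^{n,r})$ converge.

The trace has weights $W_{xy}+J_{xy}$, where
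$$J\ge0,\qquad\sum_yJ_{xy}\le\kappa_x:=\sum_{z\notin B_r}W_{xz}.$$
We can let $X^{n,r}$ follow $X^n$ until time $e_r$ or the first ring of an extra clock, whose rate at $x$ is $\sum_yJ_{xy}L^n_t(y)/\mu_n(x)$.

Before $e_r$, the exit rate of $X^n$ is exactly $\kappa_x/\mu_n(x)$. While $\|L^n_t\|\le K$, the extra rate is at most $K$ times the exit rate. So the processes disagree before $T$ with probability at most
$$\mathbb P(\|L^n_T\|>K)+(K+1)\,\mathbb P(e_r\le T).$$

To regard $L^{n,r}$ as a function on $V_n$, multiply $L^{n,r}-1$ by $\min(1,(r-d(o,\cdot))_+)$. This preserves convergence in $n$, and changes nothing before the exit from $B_{r-1}$.

Let $n\to\infty$, then $r\to\infty$, then $K\to\infty$, and use (17). On every bounded time interval, the laws of $(X^n,L^n)$ are thus approximated arbitrarily well in total variation by sequences that converge and have continuous limiting profiles. Hence they are Cauchy in the Prokhorov metric, and $L^n$ is C-tight on compact sets. They therefore converge, to the limit stated in the theorem. ∎
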